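\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb,dsfont}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\B}{B^d}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\ck}{\mathfrak{c}}
\newcommand{\sk}{\mathfrak{s}}
\newcommand{\Ks}{\mathcal{K}_{\sk}}
\newcommand{\1}{\mathds{1}}
\newcommand{\rr}{\mathtt{r}}
\newcommand{\RR}{\mathtt{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\gd}{\gamma^{(d)}}
\newcommand{\nmin}{n_{\min}}

\begin{document}

\title{Small Poisson hyperplane cells by counting simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}
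\maketitle

\begin{abstract}
Bonnet proved that the typical cell of a stationary Poisson hyperplane tessellation with absolutely continuous directional distribution, conditioned to have size less than $a\to0$, is asymptotically a simplex with an explicit random shape. For a bounded directional density he showed that the probability of seeing another polytope has order between $a$ and $a\ln(1/a)$. We give a short proof of these results, and of his results for general and for atomic directional distributions, using only the Mecke formula and linear substitutions. The idea is to count the simplices from their vertices, by means of the identity $1/\rr=\sum_v 1/h_v$ between inradius and heights, and to obtain all the other cells by subtraction. The same count proves Bonnet's conjecture that $a\ln(1/a)$ is the true order for the inradius.
\end{abstract}

\section{Introduction}

D.G.~Kendall's conjecture on the roundness of large Poisson polygons was proved by Kovalenko \cite{Kov} and has grown into a general theory of large cells, see \cite{HS}. Small cells behave differently: their shape usually stays random, and it is their number of facets which concentrates.

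Let $Z$ be the typical cell of a stationary Poisson hyperplane tessellation of $\R^d$, $d\ge2$, with intensity $\gamma$ and directional distribution $\varphi$. Write $f(Z)$ for its number of facets, $\nmin$ for the least value taken by $f(Z)$ with positive probability, $\sk(Z)$ for its shape, and $\rr(Z)$, $\RR(Z)$ for its inradius and circumradius. Given a size functional $\Sigma$ of degree $k$, condition on $\{\Sigma(Z)^{1/k}<a\}$ and let $a\to0$. One asks whether $f(Z)$ tends to $\nmin$, how fast it does so, and what becomes of $\sk(Z)$.

Miles \cite{Miles95} argued heuristically that small cells in the isotropic planar case are random triangles. Beermann, Redenbach and Th\"ale \cite{BRT} treated lines with two directions, and Chenavier and Hemsley \cite{CH} the planar cells of least inradius in a large window.

The general answers are due to Bonnet \cite{Bon}. They cover three situations, of which the second is the central one.

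\begin{ex}[general $\varphi$]
If $\Sigma^{1/k}$ is comparable to $\RR$, then $f(Z)\to\nmin$ at least at a linear rate, and $\sk(Z)$ has an explicit limit law (Theorem \ref{thm:general}).
\end{ex}

\begin{ex}[absolutely continuous $\varphi$]
For every $\Sigma$, small cells are asymptotically simplices, again with an explicit limit law (Theorem \ref{thm:shape}). If the density of $\varphi$ is bounded, then (Theorem \ref{thm:speed})
\[
c\,\gamma a\le \P\big(f(Z)>d+1\mid \Sigma(Z)^{1/k}<a\big)\le c'\gamma a\ln\frac1{\gamma a}.
\]
\end{ex}

\begin{ex}[$\varphi$ with atoms]
If $\nmin=d+1$ and $\varphi$ has an atom, then a positive proportion of the cells with small inradius are not simplices (Theorem \ref{thm:atoms}).
\end{ex}

In \cite{Bon} each situation has its own tool. The first uses the complementary theorem. The second uses the Miles--Calka representation of $Z$ around its inball \cite[Theorem 10.4.6]{SW}, and the rate requires in addition a tail estimate derived from a spherical Blaschke--Petkantschin formula. The third uses a representation of $Z$ as the zero cell cut by a random cone \cite[Theorem 10.4.7]{SW}. Schneider \cite{Sch} extended the inball representation, and with it Theorem \ref{thm:shape}, to typical faces and to all \emph{subspace-free} $\varphi$, that is, those vanishing on great subspheres. He did not treat rates.

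We prove all four theorems, keeping Bonnet's numbering, without these representations and without integral geometry on the sphere. The argument for the central case runs as follows. The inradius is exponentially distributed, so the proportion of cells with $\rr<a$ is known, and it suffices to count the simplices among them. A simplex is a vertex of the tessellation together with one more hyperplane, whose direction is independent of the $d$ edge lines through the vertex. Let $\delta$ be the sine of the least angle between that hyperplane and those lines. The count shows that the limiting proportion of simplices is exactly $\P(\delta>0)$, which gives both Theorem \ref{thm:shape} and Theorem \ref{thm:atoms}. The rate then comes from the fact that a band of width $s$ around an equator has area $O(s)$.

Two further results come at little cost. Theorem \ref{thm:sharp} proves the conjecture in \cite[Example~2]{Bon} that the logarithm is needed for $\Sigma=\rr$. Theorem \ref{thm:atoms} shows that subspace-freeness, which Schneider suggested to be the optimal assumption, is indeed necessary for $\Sigma=\rr$.

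Section \ref{sec:prelim} fixes notation and proves two classical facts. Sections \ref{sec:general}, \ref{sec:ac} and \ref{sec:atoms} treat the three situations in turn.

\section{Preliminaries}\label{sec:prelim}

Let $\B$ be the unit ball, $\Sp$ the unit sphere, $o$ the origin and $\lambda_d$ the Lebesgue measure. Put $H(u,t)=\{x:\langle x,u\rangle=t\}$. The Poisson hyperplane process $\eta$ has intensity measure
\[
\gamma\int_{\Sp}\int_0^\infty \1(H(u,t)\in\cdot)\dd t\dd\varphi(u),
\]
where $\varphi$ is an even probability measure whose support spans $\R^d$. It misses a convex body $K$ with probability $e^{-\gamma\Phi(K)}$, where $\Phi(K)=\int\max_{x\in K}\langle x,u\rangle\dd\varphi(u)$. The functional $\Phi$ is increasing, translation invariant and homogeneous of degree $1$, and $\Phi(\B)=1$.

Fix a measurable center function $\ck$, so that $\ck(tK+x)=t\ck(K)+x$ for $t>0$. The shape of $K$ is $\sk(K)=(K-\ck(K))/\Phi(K)$, and $\Ks$ is the space of shapes. The cell intensity $\gd$ and the law $\Q$ of $Z$, a probability measure on centered polytopes, are defined by
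\begin{equation}\label{eq:typical}
\E\sum_{C\text{ cell}}g(C)=\gd\iint g(P+x)\dd x\dd\Q(P).
\end{equation}
Here and below, test functions are nonnegative and measurable.

A size functional $\Sigma$ is a positive, continuous, increasing function of convex bodies which is homogeneous of some degree $k>0$. In Section \ref{sec:ac} we take $\ck$ to be the center of an inball, as is done in \cite{Bon}; for translation invariant $\Sigma$ any center will do. In both cases
\begin{equation}\label{eq:compare}
\Sigma(Z)^{1/k}\ge\sigma\,\rr(Z),\qquad \sigma=\Sigma(\B)^{1/k}.
\end{equation}
Replacing $Z$, $\Sigma$, $a$ by $\gamma Z$, $\Sigma^{1/k}$, $\gamma a$, \emph{we assume $\gamma=k=1$ everywhere except in the statements of the theorems.}

The only result we quote is the Mecke formula \cite[Corollary 3.2.3]{SW}. Since $\varphi$ is even and each hyperplane has the two parameters $\pm(u,t)$, it reads
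\[
\E\sum_{(u,t)}F\big(u,t,\eta\setminus\{H(u_i,t_i):i\le n\}\big)
=\int_{(\Sp)^n}\int_{\R^n}\E F(u,t,\eta)\dd t\dd\varphi^n(u),
\]
where the sum is over all $(u,t)\in(\Sp)^n\times\R^n$ such that the $H(u_i,t_i)$ are distinct hyperplanes of $\eta$. Let $\Pc_n$ be the set of $d$-polytopes with $n$ facets, and put
\[
P(u,t)=\{x:\langle x,u_i\rangle\le t_i\text{ for all }i\},\qquad \mathrm{d}\nu=e^{\Phi}\dd\Q .
\]
The first lemma is the scaling property behind Miles's complementary theorem \cite{Miles71}; compare \cite[Section 2]{BCR}.

\begin{lem}\label{lem:scaling}
For Borel sets $W\subset\R^d$, and with $P=P(u,t)$,
\begin{equation}\label{eq:nu}
\gd\lambda_d(W)\int_{\{f=n\}}g\dd\nu
=\frac1{n!}\iint\1\big(P\in\Pc_n,\ \ck(P)\in W\big)\,g(P-\ck(P))\dd t\dd\varphi^n(u).
\end{equation}
Hence $\nu(aA)=a^{n-d}\nu(A)$ for $a>0$ and Borel $A\subset\{f=n\}$, and for all Borel $A$
\begin{equation}\label{eq:scaling}
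\P(Z\in aA)=\int_A a^{f-d}e^{-a\Phi}\dd\nu .
\end{equation}
\end{lem}

\begin{proof}
A cell with $n$ facets is, in $n!$ ways, a polytope $P(u,t)\in\Pc_n$ bounded by hyperplanes of $\eta$ whose interior is missed by the other hyperplanes. In the Mecke formula the last condition contributes $e^{-\Phi(P)}$, which gives \eqref{eq:nu}. For the homogeneity, apply \eqref{eq:nu} to $aA$ and $aW$ and substitute $t=at'$. Then \eqref{eq:scaling} follows from $\mathrm{d}\Q=e^{-\Phi}\dd\nu$.
\end{proof}

The condition $P(u,t)\in\Pc_n$ is open in $(u,t)\in(\Sp)^n\times\R^n$. So \eqref{eq:nu} also shows that
\begin{equation}\label{eq:occurs}
\P(f(Z)=n)>0\iff\text{some $P\in\Pc_n$ has all its facet normals in $\operatorname{supp}\varphi$.}
\end{equation}

The second lemma goes back to Miles \cite{Miles64}; see \cite[Section 10.3 and Theorem 10.4.8]{SW}. For completeness we include the classical argument of shrinking the cells.

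\begin{lem}\label{lem:inradius}
We have $\gd=\frac1{2^dd!}\int|\det(u_1,\dots,u_d)|\dd\varphi^d(u)$, and $\P(\rr(Z)>a)=e^{-a}$ for $a\ge0$.
\end{lem}

\begin{proof}
By Fubini's theorem some vector $y$ lies outside the span of $\varphi^{d-1}$-almost every $(d-1)$-tuple. Take a cell with $\rr>a$, move its facets inwards by $a$, and let $z$ be the almost surely unique highest point, in direction $y$, of the resulting polytope. Almost surely no point is at distance exactly $a$ from $d+1$ hyperplanes, as this forces an affine relation between their parameters $t_i$. So exactly $d$ of the moved facets meet at $z$. The cells with $\rr>a$ therefore correspond bijectively to the sets of $d$ pairs $(u_i,t_i)$, $H(u_i,t_i)\in\eta$, such that
\begin{itemize}
\item $u_1,\dots,u_d$ is a basis in which $y$ has positive coordinates, and
\item no other hyperplane meets $z+a\B$, where $z$ solves $t_i=\langle z,u_i\rangle+a$.
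\end{itemize}
Count those with $z\in[0,1]^d$, by \eqref{eq:typical} and by the Mecke formula. The first condition holds for one of the $2^d$ choices of signs $\pm u_i$, the second has probability $e^{-a}$, and $z\mapsto t$ has Jacobian $|\det(u_1,\dots,u_d)|$. Thus
\[
\gd\,\P(\rr(Z)>a)=\frac{e^{-a}}{2^dd!}\int|\det(u_1,\dots,u_d)|\dd\varphi^d(u),
\]
and $a=0$ identifies $\gd$.
\end{proof}

\section{General directional distribution}\label{sec:general}

For Borel sets $S\subset\Ks$, the limit measures of \cite{Bon} are
\[
\mu_{n,\sk,\Sigma}(S)=\frac1{(n-d)!}\,\E\Big[\1\big(f(Z)=n,\ \sk(Z)\in S\big)\,\Sigma(\sk(Z))^{-\frac{n-d}k}\Big].
\]
Note that $\mu_{n,\sk,\Sigma}(\Ks)>0$ whenever $\P(f(Z)=n)>0$.

\begin{thm}\label{thm:general}
Suppose that $\Sigma^{1/k}\ge c\,\Phi$ for some $c>0$. Then, as $a\to0$,
\[
\P\big(\sk(Z)\in S\mid\Sigma(Z)^{1/k}<a\big)\to\frac{\mu_{\nmin,\sk,\Sigma}(S)}{\mu_{\nmin,\sk,\Sigma}(\Ks)}
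\]
for every Borel set $S\subset\Ks$, and so $\P(f(Z)=\nmin\mid\Sigma(Z)^{1/k}<a)\to1$. If $\mu_{\nmin+1,\sk,\Sigma}(S)>0$, then
\[
\P\big(f(Z)>\nmin,\ \sk(Z)\in S\mid\Sigma(Z)^{1/k}<a\big)\sim\gamma a\,\frac{\mu_{\nmin+1,\sk,\Sigma}(S)}{\mu_{\nmin,\sk,\Sigma}(\Ks)} .
\]
\end{thm}

In \cite{Bon} the last denominator is misprinted as $\mu_{\nmin,\sk,\Sigma}(S)$. That denominator is the right one if we also condition on $\sk(Z)\in S$, as \eqref{eq:limit} below shows.

\begin{proof}
On $\{f=n\}$ use the coordinates $t=\Phi(P)$ and $\sk(P)$. By homogeneity, $\nu$ is the product of $(n-d)t^{n-d-1}\dd t$ and a finite measure $\kappa$ on $\Ks$. Integrating $e^{-t}$ gives $(n-d)!\,\kappa=\P(f(Z)=n,\ \sk(Z)\in\cdot)$, and therefore
\begin{equation}\label{eq:polar}
\nu(f=n,\ \sk\in S,\ \Sigma<1)=\int_S\Sigma^{-(n-d)}\dd\kappa=\mu_{n,\sk,\Sigma}(S).
\end{equation}
This holds for every $\Sigma$. Under our hypothesis $\nu(\Sigma<1)\le e^{1/c}$, so \eqref{eq:scaling} and bounded convergence give
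\begin{equation}\label{eq:limit}
\frac{\P(f(Z)\ge n,\ \sk(Z)\in S,\ \Sigma(Z)<a)}{a^{n-d}}
=\int_{\{f\ge n,\,\sk\in S,\,\Sigma<1\}}a^{f-n}e^{-a\Phi}\dd\nu\to\mu_{n,\sk,\Sigma}(S).
\end{equation}
Take $n=\nmin$ or $n=\nmin+1$, and divide by the case $n=\nmin$, $S=\Ks$.
\end{proof}

\section{Absolutely continuous directional distribution}\label{sec:ac}

\subsection{Absolutely continuous case: Small cells are simplices}

Up to \eqref{eq:key}, $\varphi$ is arbitrary. Let $(U_1,\dots,U_d)$ have density $|\det|/(2^dd!\,\gd)$ with respect to $\varphi^d$. This is a probability density by Lemma \ref{lem:inradius}; it is the usual law of the normals at a typical vertex. For $1\le i\le d$ let $w_i$ be the $i$-th edge direction there, that is, a unit vector orthogonal to all of $U_1,\dots,U_d$ but $U_i$. Let $U_0$ be independent of these, with law $\varphi$, and put
\[
\delta=\min_{1\le i\le d}|\langle U_0,w_i\rangle|,\qquad p=\P(\delta>0).
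\]
If $\delta>0$, the hyperplanes $H(U_0,1),H(U_1,0),\dots,H(U_d,0)$ bound the simplex
\[
Y=\operatorname{conv}\Big\{o,\frac{w_1}{\langle U_0,w_1\rangle},\dots,\frac{w_d}{\langle U_0,w_d\rangle}\Big\}\subset\delta^{-1}\B .
\]
(In the plane, building a triangle from a vertex goes back to Miles and George; see \cite{HKT}.) We claim that, with $v$ running over the vertices of $P$,
\begin{equation}\label{eq:vertex}
\int_{\{f=d+1\}}\sum_v g(P-v)\dd\nu(P)=\E\Big[\1(\delta>0)\int_0^\infty g(hY)\dd h\Big].
\end{equation}

Indeed, apply \eqref{eq:nu} with $n=d+1$ and indices $0,\dots,d$. By symmetry we may keep only the vertex $v$ opposite to facet $0$, and replace $1/(d+1)!$ by $1/d!$. Substitute
\[
t_0=\langle v,u_0\rangle+h,\qquad t_i=\langle v,u_i\rangle\quad(1\le i\le d),
\]
with Jacobian $|\det(u_1,\dots,u_d)|$. The integral over $v$ cancels $\lambda_d(W)$. Now $P-v$ is the cone $\{x:\langle x,u_i\rangle\le0,\ 1\le i\le d\}$ cut by $\langle x,u_0\rangle\le h$. It is a simplex exactly when $h>0$ and every edge of the cone has positive scalar product with $u_0$. Changing the sign of $u_i$ reverses the $i$-th edge and no other. Hence exactly one of the $2^d$ choices of signs gives a simplex if $\delta>0$, namely $hY$, and none does if $\delta=0$. As $\varphi$ is even, \eqref{eq:vertex} follows.

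Let $h_v$ be the height of a simplex at its vertex $v$. The numbers $\rr/h_v$ are the barycentric coordinates of the incenter, so
\begin{equation}\label{eq:heights}
\sum_v\frac{\rr}{h_v}=1 .
\end{equation}
Put $D=\{f=d+1,\ \rr<1\}$ and take $g=\1(\rr<1)\,\rr/h_o$ in \eqref{eq:vertex}. Since $h_o(Y)=1$, we obtain
\begin{equation}\label{eq:mass}
\nu(D)=\E\Big[\1(\delta>0)\int_0^{1/\rr(Y)}\rr(Y)\dd h\Big]=p .
\end{equation}
By \eqref{eq:scaling}, $\P(f(Z)=d+1,\ \rr(Z)<a)=a\int_De^{-a\Phi}\dd\nu$. Subtracting this from $\P(\rr(Z)<a)=1-e^{-a}$ gives the identity on which the rest of the paper is based:
\begin{equation}\label{eq:key}
\frac{\P(f(Z)>d+1,\ \rr(Z)<a)}a=\frac{1-e^{-a}}a-p+J(a),\qquad J(a)=\int_D(1-e^{-a\Phi})\dd\nu .
\end{equation}
By bounded convergence, $J(a)\to0$ as $a\to0$.

To state the limit law, let $\mathsf P$ be the set of $u=(u_0,\dots,u_d)\in(\Sp)^{d+1}$ lying in no closed half sphere. Let $T(u)=P(u,(1,\dots,1))$, let $\Delta_d(u)$ be the volume of $\operatorname{conv}\{u_0,\dots,u_d\}$, and put
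\[
\xi_{\varphi,\Sigma}(S)=\int_{\mathsf P}\1\big(\sk(T(u))\in S\big)\frac{\Delta_d(u)}{\Sigma(T(u))^{1/k}}\dd\varphi^{d+1}(u).
\]

\begin{thm}\label{thm:shape}
Let $\varphi$ be absolutely continuous, or merely subspace-free. For every size functional $\Sigma$ and every Borel set $S\subset\Ks$, as $a\to0$,
\begin{gather*}
\P\big(f(Z)=d+1\mid\Sigma(Z)^{1/k}<a\big)\to1,\\
\P\big(\sk(Z)\in S\mid\Sigma(Z)^{1/k}<a\big)\to\frac{\xi_{\varphi,\Sigma}(S)}{\xi_{\varphi,\Sigma}(\Ks)} .
\end{gather*}
\end{thm}

\begin{proof}
As $U_0$ is independent of the $w_i$, we have $p=1$. By \eqref{eq:compare} and \eqref{eq:key},
\begin{equation}\label{eq:rest}
\P(f(Z)>d+1,\ \Sigma(Z)<a)\le\frac a\sigma\,J\Big(\frac a\sigma\Big)=o(a).
\end{equation}
With \eqref{eq:scaling} and monotone convergence for the simplices, this gives
\begin{equation}\label{eq:main}
a^{-1}\,\P(\sk(Z)\in S,\ \Sigma(Z)<a)\to\nu(f=d+1,\ \sk\in S,\ \Sigma<1).
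\end{equation}
For $S=\Ks$ the limit is at most $\nu(\sigma^{-1}D)=1/\sigma$, and it is positive by \eqref{eq:polar} and \eqref{eq:mass}. It remains to put the limit in the stated form. In \eqref{eq:nu} substitute $t_i=\langle z,u_i\rangle+\rho$, with Jacobian $d!\,\Delta_d(u)$. The simplices are then $z+\rho T(u)$ with $u\in\mathsf P$ and $\rho>0$. Integrating over $\rho<1/\Sigma(T(u))$ shows that the limit equals $\xi_{\varphi,\Sigma}(S)/((d+1)\gd)$.
\end{proof}

\subsection{Absolutely continuous case: Rate of convergence}

By \eqref{eq:rest}, an upper bound on the rate only requires a bound on $J$.

\begin{lem}\label{lem:J}
If $\varphi$ has a bounded density, then $J(a)=O(a\ln(1/a))$ as $a\to0$.
\end{lem}

\begin{proof}
By \eqref{eq:heights}, every simplex in $D$ has a height less than $d+1$. Take $g=\1(h_o<d+1)\min(1,a\Phi)$ in \eqref{eq:vertex}. Since $\Phi(Y)\le1/\delta$,
\[
J(a)\le\E\int_0^{d+1}\min(1,ah/\delta)\dd h\le(d+1)^2\,\E\min(1,a/\delta).
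\]
Given the $w_i$, the event $\delta\le s$ says that $U_0$ lies in one of the $d$ bands $|\langle\cdot,w_i\rangle|\le s$. So $\P(\delta\le s)\le Cs$, with $C$ depending only on $\varphi$. For $Ca\le1$ we get
\[
\E\min(1,a/\delta)=\int_0^1\P(\delta\le a/x)\dd x\le\int_0^1\min(1,Ca/x)\dd x=Ca\Big(1+\ln\frac1{Ca}\Big).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:speed}
Let $\varphi$ have a bounded density and let $\Sigma$ be a size functional. There are $c,c'>0$, depending only on $\varphi$ and $\Sigma$, such that for $0<a<1/(2\gamma)$
\[
c\,\gamma a\le\P\big(f(Z)>d+1\mid\Sigma(Z)^{1/k}<a\big)\le c'\gamma a\ln\frac1{\gamma a}.
\]
For $\Sigma=\RR$ this probability is asymptotic to a positive multiple of $\gamma a$.
\end{thm}

\begin{proof}
For small $a$ the upper bound follows from \eqref{eq:rest}, \eqref{eq:main} and Lemma \ref{lem:J}. It extends to all $a<1/2$ on enlarging $c'$.

By \eqref{eq:mass} and \eqref{eq:occurs}, some simplex has its facet normals in $\operatorname{supp}\varphi$. Cut off a vertex by a hyperplane parallel to the opposite facet. As $\varphi$ is even, \eqref{eq:occurs} gives $\P(f(Z)=d+2)>0$, and then $b=\P(f(Z)=d+2,\ \Sigma(Z)<1)$ is positive by \eqref{eq:polar}. For $a\le1$, \eqref{eq:scaling}, \eqref{eq:compare} and Lemma \ref{lem:inradius} yield
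\[
\P(f(Z)=d+2,\ \Sigma(Z)<a)\ge ba^2,\qquad \P(\Sigma(Z)<a)\le a/\sigma .
\]
This is the lower bound, with $c=b\sigma$. Since $\RR\ge\Phi$, the last assertion is Theorem \ref{thm:general} with $S=\Ks$ and $\nmin=d+1$.
\end{proof}

This completes the proof of Bonnet's results in the absolutely continuous case. The next theorem, which is not used elsewhere, settles his conjecture by reversing the two steps of Lemma \ref{lem:J}.

\begin{thm}\label{thm:sharp}
If $\varphi$ is subspace-free, there is $c>0$, depending only on $\varphi$, such that for all small $\gamma a$
\[
\P\big(f(Z)>d+1\mid\rr(Z)<a\big)\ge c\,\gamma a\ln\frac1{\gamma a}.
\]
\end{thm}

\begin{proof}
By \eqref{eq:key} the probability is at least $J(a)-a/2$. Put $m=\min_{w\in\Sp}\int|\langle u,w\rangle|\dd\varphi(u)$, which is positive. As $Y$ has an edge of length $1/\delta$, we have $\Phi(Y)\ge m/(2\delta)$. For simplices, $(d+1)\1_D\ge\sum_v\1(h_v<1)$. So \eqref{eq:vertex} gives, with some $c_1>0$,
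\[
J(a)\ge\frac1{d+1}\,\E\int_0^1\big(1-e^{-ahm/(2\delta)}\big)\dd h\ge c_1\E\min(1,a/\delta)\ge c_1\int_a^1\P(\delta\le a/x)\dd x .
\]
It now suffices to show that $\P(\delta\le s)\ge c_2s$ for $0<s\le1$, with $c_2>0$.

Fix linearly independent $u_3,\dots,u_d$. Let $V$ be the $(d-2)$-volume of the parallelepiped they span ($V=1$ if $d=2$), and let $\Pi$ be the projection onto the plane orthogonal to them. Then $w_1$ lies in this plane, is orthogonal to $\Pi u_2$, and
\[
|\det(u_1,\dots,u_d)|=V\,\|\Pi u_2\|\,|\langle u_1,w_1\rangle| .
\]
Divide the plane into $N=\lceil2\pi/s\rceil$ equal sectors $A_j$, and put $q_j=\int\1(\Pi u\in A_j)\|\Pi u\|\dd\varphi(u)$, so that $\sum_jq_j\ge m$. If $\Pi u_0$ and $\Pi u_2\neq o$ lie in the same sector, then $\delta\le|\langle u_0,w_1\rangle|\le s$. Integrating first over $u_1$, and using $1\ge\|\Pi u_0\|$ and the Cauchy--Schwarz inequality, we find
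\[
\int\1(\delta\le s)\,|\det(u_1,\dots,u_d)|\dd\varphi^3(u_0,u_1,u_2)\ge Vm\sum_jq_j^2\ge\frac{Vm^3}N .
\]
Finally integrate over $u_3,\dots,u_d$. The integral of $V$ is positive because $\operatorname{supp}\varphi$ spans $\R^d$.
\end{proof}

\section{Directional distribution with atoms}\label{sec:atoms}

The atomic case is read off from the same identity \eqref{eq:key}, which also gives the value of the limit.

\begin{thm}\label{thm:atoms}
For every $\varphi$,
\[
\P\big(f(Z)=d+1\mid\rr(Z)<a\big)\to p\qquad\text{as }a\to0,
\]
and $p=1$ if and only if $\varphi$ is subspace-free. In particular, if $\varphi$ has an atom and its support contains $d+1$ points lying in no closed half sphere, then $\P(f(Z)=\nmin\mid\rr(Z)<a)$ does not tend to $1$.
\end{thm}

\begin{proof}
The right-hand side of \eqref{eq:key} tends to $1-p$, and $\P(\rr(Z)<a)\sim a$. This gives the limit. We have already seen that $p=1$ for subspace-free $\varphi$.

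Otherwise, let $L$ be a linear subspace of least dimension $j$ with $\varphi(L\cap\Sp)>0$, so that $1\le j<d$. By minimality, the bases of $L$ have positive $\varphi^j$-measure. Since $\operatorname{supp}\varphi$ spans $\R^d$, each of them is completed to a basis of $\R^d$ by a set of tuples of positive $\varphi^{d-j}$-measure. Hence, with positive probability, $U_1,\dots,U_j$ span $L$ and $U_0\in L$. On this event $w_d\perp L$, so $\delta=0$. Thus $p<1$.

For the last assertion, a measure with an atom is not subspace-free, and the condition on the support gives $\nmin=d+1$ by \eqref{eq:occurs}.
\end{proof}

\end{document}
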